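\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\iN}{\mathbin{\lrcorner}}

\title{Ehresmann connections and Yang--Mills equations:\\
a proof of H\'elein's theorem by orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract} --- \emph{In H\'elein's multisymplectic model of gauge
fields, Lagrange multipliers force an Ehresmann connection to be equivariant.
His theorem states that, for a compact structure group, they add no source to
the Yang--Mills equations. We prove this in a few lines, by showing that the
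Yang--Mills current is orthogonal to itself on each fiber. The proof uses
neither a change of variables nor exterior calculus.}\\

The aim of this note is to simplify the proof of the main result of
\cite{H14}, Theorem~4.1. There F.~H\'elein studies a system of
Hamilton--Volterra--De Donder--Weyl (HVDW) equations on the total space of a
principal bundle. The unknowns are a normalized 1-form $\eta$, which is not
assumed to be equivariant, and momenta $p^{ab}$ and $p^{aj}$. Once $p^{ab}$ is
eliminated, the system reads
\[
 D_j\eta_a=0,\qquad J^a=-D_jp^{aj},
\]
where $J^a$ is the Yang--Mills operator applied to $\eta$ and the $D_j$ are
derivatives along the fibers. The first equation expresses equivariance and
the second is a Yang--Mills equation with a source. The theorem says that the
source vanishes if the structure group is compact and unimodular.

The proof in \cite{H14} has four steps. One integrates the first equation. One
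conjugates the fields by the fiber coordinate and recomputes each term of the
second equation in the new variables. One writes the new source as an exact
form on the fiber, by means of an identity derived from the Maurer--Cartan
equations (Lemma~1.1 and Corollary~1.1 there). Lastly one applies Stokes'
theorem. The same scheme is used for gravitational and Kaluza--Klein models in
\cite{HV,H20,H25}, and the introduction of \cite{H25} singles out the gauge
transformation as the delicate computation. The recent note \cite{H26}
shortens the derivation of the Kaluza--Klein field equations, but relies on
the earlier papers for the cancellation. For the Einstein--Cartan--Dirac
theory, J.~Pierard de Maujouy \cite{PdM} replaces the change of variables by
equivariant variations of the fields. With these he gathers the multipliers
into an exact form, which is then integrated.

In the following we leave the equations as they stand. The $D_j$ are
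derivations which kill the $\eta_a$, so they kill $J^a$. They are also
skew-symmetric in $L^2$ of a compact fiber. Hence
\[
 \|J^a\|^2_{L^2}=-(J^a,D_jp^{aj})_{L^2}=(D_jJ^a,p^{aj})_{L^2}=0 .
\]
This is the whole proof. It is given in detail in Paragraph~\ref{main}, after
the notations (Section~\ref{prelim}) and the equations (Section~\ref{hvdw})
have been recalled. Section~\ref{action} is a complement, on which the proof
does not depend. It gives a short derivation of the system from the
multisymplectic form, which can replace Section~3 of \cite{H14}.

The model, its Lagrangian, the theorem and the idea of integrating over a
fiber are due to H\'elein. The closest earlier argument is that of \cite{PdM},
since $J$ can be viewed as one particular equivariant variation. The
orthogonality between the kernel of an operator and the image of its adjoint
is familiar from Hodge theory and from the mean ergodic theorem. Our
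contribution is to test the equation against $J$ itself, after which there is
nothing left to transform or to construct.

\section{Geometric preliminaries}\label{prelim}

\subsection{Frames on the principal bundle}
Let $\cM$ be a pseudo-Riemannian manifold of dimension $n$ and let
$\cP\to\cM$ be a principal bundle, whose structure group $\G$ has dimension
$r$ and acts on the right. The Lie algebra $\g$ has a basis $(t_1,\dots,t_r)$
and an $\Ad$-invariant nondegenerate symmetric bilinear form $\h$, of any
signature. Fields are smooth unless otherwise stated, and repeated indices are
summed.

All the equations are local on $\cM$. As in \cite{H14} we write them over an
open set $U\subset\cM$ carrying an orthonormal frame $(e_1,\dots,e_n)$ and a
section $\sigma$, which identifies $\cP|_U$ with $U\times\G$. The vector
fields $e_a$ act on the first factor, and the vertical vector fields
\[
 (\rho_jf)(x,g):=\frac{d}{ds}\Big|_{s=0}f(x,ge^{st_j})
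\]
act on the second one, so that $[\rho_j,e_a]=0$. The indices $a,b,c,d$ are
raised and lowered with the metric of $\cM$. We set $f_{;j}:=\rho_jf$ and
\[
 f_{a;b}:=e_bf_a-\Gamma^c_{ba}f_c,\qquad
 f^{ab}_{;c}:=e_cf^{ab}+\Gamma^a_{cd}f^{db}+\Gamma^b_{cd}f^{ad},
\]
where the Levi-Civita coefficients $\Gamma^c_{ab}$ depend only on $x\in U$.
For a $\g$-valued function $f$ we define
\[
 D_jf:=\rho_jf+[t_j,f]
 =\frac{d}{ds}\Big|_{s=0}\Ad_{e^{st_j}}f(x,ge^{st_j}).
\]

\subsection{Yang--Mills fields}\label{ymfields}
Let $(\beta^a,\gamma^j)$ be the coframe dual to $(e_a,\rho_j)$. An Ehresmann
connection is described by a \emph{normalized} 1-form
$\eta=\eta_a\beta^a+t_j\gamma^j$, where the $\eta_a$ are arbitrary
$\g$-valued functions of $(x,g)$. Its field strength and its current are
\begin{equation}\label{FJ}
 F_{ab}:=\eta_{b;a}-\eta_{a;b}+[\eta_a,\eta_b],\qquad
 J^a:=F^{ab}_{;b}+[\eta_b,F^{ab}].
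\end{equation}
The form $\eta$ is a \emph{solution of the classical Yang--Mills equations} if
\begin{equation}\label{YM}
 D_j\eta_a=0\qquad\hbox{and}\qquad J^a=0 .
\end{equation}
Indeed the first condition is the infinitesimal form of equivariance. It says
that $\eta$ is a principal connection if $\G$ is connected, as is assumed in
\cite[\S1.2]{H14}. (In general it says that $\eta$ is a principal connection
on $\cP\to\cP/\G_0$, where $\G_0$ is the identity component.) Since the $e_a$
are tangent to $U\times\{1\}$, the second condition taken at $g=1$ is the
usual Yang--Mills equation for the gauge field $A=\sigma^*\eta$.

\section{The HVDW equations}\label{hvdw}
The unknowns are a normalized form $\eta$ and $\g^*$-valued functions
$p^{ab}=-p^{ba}$ and $p^{aj}$. Let $\h^*:\g^*\to\g$ be the isomorphism defined
by $\h$ and let $\ad^*_\xi$ be the transpose of $\ad_\xi$. The system of
\cite[\S4.2]{H14} is
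\begin{equation}\label{system}
 \left\{\begin{array}{rcl}
 \eta_{b;a}-\eta_{a;b}+[\eta_a,\eta_b]&=&\h^*p_{ab}\\[2pt]
 \eta_{a;j}+[t_j,\eta_a]&=&0\\[2pt]
 p^{ab}_{;b}-\ad^*_{\eta_b}p^{ab}+p^{aj}_{;j}-\ad^*_{t_j}p^{aj}
 -\tr(\ad_{t_j})\,p^{aj}&=&0 .
 \end{array}\right.
\end{equation}
From now on we identify $\g^*$ with $\g$ through $\h^*$. Since $\ad_\xi$ is
skew-symmetric for $\h$, we have $\ad^*_\xi=-\ad_\xi$ and hence
$\tr(\ad_\xi)=0$. Thus $\g$ is automatically unimodular, and (\ref{system})
reads
\begin{equation}\label{short}
 p_{ab}=F_{ab},\qquad D_j\eta_a=0,\qquad J^a+D_jp^{aj}=0 .
\end{equation}

\section{Classical solutions}

\subsection{Compact structure groups}\label{main}

\begin{theo}[H\'elein]\label{thm}
 Let $\G$ be compact. If $(\eta,p)$ satisfies (\ref{system}), then $\eta$
 satisfies the classical Yang--Mills equations (\ref{YM}).
\end{theo}
\emph{Proof} --- By (\ref{short}) we only have to show that $J^a=0$. The
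operator $D_j$ is a derivation of the pointwise bracket, since $\rho_j$ and
$\ad_{t_j}$ are. It commutes with each $e_a$ and with multiplication by
functions of $x$. So its kernel is stable under all the operations used in
(\ref{FJ}). This kernel contains the $\eta_a$, hence
\begin{equation}\label{DJ}
 D_jJ^a=0 .
\end{equation}

Let $dg$ be a right invariant Haar measure on $\G$, and let $(\cdot,\cdot)$ be
an $\Ad$-invariant positive definite scalar product on $\g$ (average any
positive definite one over $\G$). By invariance,
$\rho_j(f,f')=(D_jf,f')+(f,D_jf')$. Fixing $a$ and summing over $j$ only, we
get from (\ref{DJ}) and (\ref{short})
\begin{equation}\label{key}
 \rho_j(J^a,p^{aj})=(J^a,D_jp^{aj})=-(J^a,J^a).
\end{equation}
The flow of $\rho_j$ consists of right translations, so
$\int_\G\rho_j\varphi\,dg=0$ for any smooth function $\varphi$ on the compact
group $\G$. Therefore $\int_\G(J^a,J^a)\,dg=0$ on each fiber, and $J^a=0$.
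\hfill$\square$

\medskip
The same proof applies to solutions of class $C^1$. In that case
$F_{ab}=p_{ab}$ is $C^1$ and $J^a$ is continuous. Relations (\ref{DJ}) and
(\ref{key}) hold in the sense of distributions, and one tests (\ref{key})
against functions of $x$ with compact support in $U$.

\subsection{Noncompact structure groups}
Relation (\ref{DJ}) holds for any group, and it also shows that compactness
cannot be dropped. We note first that $\rho_j$ has divergence
$-\gamma^k([\rho_j,\rho_k])=-\tr(\ad_{t_j})=0$ with respect to
$\gamma:=\gamma^1\wedge\dots\wedge\gamma^r$.

\begin{prop}
 Let $\G$ be connected and noncompact. Then for every principal connection
 $\eta$ on $\cP|_U$ there exists $p$ such that $(\eta,p)$ satisfies
 (\ref{system}).
\end{prop}
\emph{Proof} --- On a connected, orientable, noncompact manifold every form of
top degree is exact \cite[Chapter~17]{Lee}. Hence $\gamma=d(X\iN\gamma)$ for
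some vector field $X=f^j\rho_j$ on $\G$, which means that $\rho_jf^j=1$. Set
$p_{ab}:=F_{ab}$ and $p^{aj}:=-f^jJ^a$. Then (\ref{DJ}) gives
$D_jp^{aj}=-J^a$.\hfill$\square$

\section{The Lagrangian action}\label{action}

\subsection{From the multisymplectic form to the system}
The multisymplectic manifold $\cN$ of \cite{H14} is fibered over $\cP$, with
fiber coordinates $(\epsilon,\eta_a,p^{ab},p^{aj})$, where $\epsilon$ is real.
Put $\mu:=\beta^1\wedge\dots\wedge\beta^n\wedge\gamma$, and let $p$ be the
$\g$-valued $(n+r-2)$-form in the $\beta^a,\gamma^j$ such that
\[
 p\wedge\beta^a\wedge\beta^b=-p^{ab}\mu,\qquad
 p\wedge\beta^a\wedge\gamma^j=-p^{aj}\mu,\qquad
 p\wedge\gamma^j\wedge\gamma^k=0 .
\]
Write $\Omega:=d\eta+\frac12[\eta\wedge\eta]$ and $|q|^2:=\h(q^{ab},q_{ab})$.
The Poincar\'e--Cartan form and the Hamiltonian are
\[
 \theta=\epsilon\mu+\h(p\wedge\Omega),\qquad H=\epsilon-\tfrac14|p|^2 .
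\]
Evaluated on a vector field $\xi$ of $\cN$, the geometric HVDW equation of
\cite[\S3.1]{H14} for a section $u$ of $\cN$ reads
\begin{equation}\label{geom}
 u^*(\xi\iN d\theta)=u^*\big(dH(\xi)\big)\,\mu,\qquad\forall\xi .
\end{equation}

\begin{prop}
 A section $u$ satisfies (\ref{geom}) if and only if $H\circ u$ is locally
 constant and (\ref{short}) holds.
\end{prop}
\emph{Proof} --- Condition (\ref{geom}) is pointwise linear in $\xi$, so we
may treat separately the vectors tangent to the graph of $u$ and those tangent
to the fibers of $\cN\to\cP$. For the former the left hand side vanishes for
reasons of degree, and (\ref{geom}) says that $d(H\circ u)=0$. For the latter
we use the usual variational argument. If $u_s$ is a compactly supported
variation of $u$ with velocity $\xi$, Cartan's formula and Stokes' theorem
give
\[
 \frac{d}{ds}\Big|_{s=0}\int u_s^*(\theta-H\mu)
 =\int u^*\big(\xi\iN d\theta-dH(\xi)\mu\big).
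\]
So the remaining part of (\ref{geom}) says that $u$ is a critical point of
$\int u^*(\theta-H\mu)$.

Along $u$ we have
$\Omega(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])+[\eta(X),\eta(Y)]$, whence
$\Omega(e_a,e_b)=F_{ab}$, $\Omega(\rho_j,e_a)=D_j\eta_a$ and
$\Omega(\rho_j,\rho_k)=0$. Therefore $u^*(\theta-H\mu)=L\mu$, where
\begin{equation}\label{L}
 L=\tfrac14|p|^2-\tfrac12\h(p^{ab},F_{ab})+\h(p^{aj},D_j\eta_a)
\end{equation}
is the Lagrangian of \cite[\S5.1]{H14}. Varying $p^{ab}$ and $p^{aj}$ gives
the first two equations in (\ref{short}). A variation $\delta\eta_a=v_a$ gives
\[
 \delta L=\h\big(p^{ab},v_{a;b}+[\eta_b,v_a]\big)+\h(p^{aj},D_jv_a).
\]
We integrate by parts, using the divergence theorem on $U$ for the first term
and the fact that $\rho_j$ is divergence free for the second:
\[
 \int\delta L\,\mu
 =-\int\h\big(p^{ab}_{;b}+[\eta_b,p^{ab}]+D_jp^{aj},\,v_a\big)\,\mu .
\]
This gives the third equation in (\ref{short}).\hfill$\square$

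\subsection{Variational meaning of the cancellation}
The cancellation can also be read on the action, by using equivariant
variations as in \cite{PdM}. Completing the square in (\ref{L}) gives
\[
 L=-\tfrac14|F|^2+\tfrac14|p-F|^2+\h(p^{aj},D_j\eta_a).
\]
Let $\G$ be compact and connected and let $(\eta,p)$ be a critical point, so
that $p_{ab}=F_{ab}$ and $\eta$ is a principal connection, with gauge field
$A$. Keep $p$ fixed and replace $\eta$ by the principal connection with gauge
field $A+sB$, where $B$ has compact support in $U$. As $\G$ is compact, this
variation has compact support in $\cP$. Along it the third term of $L$ is
identically zero, the second is $O(s^2)$ and the first is constant on the
fibers. The first variation of $\int L\mu$ is thus $\int_\G\gamma$ times that
of the Yang--Mills action $-\frac14\int_U|F|^2\,d\mathrm{vol}$, and $A$ is a
critical point of the latter.

\end{document}
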